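\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\w}{\omega}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Real}{Re}

\begin{document}

\title[3D Euler on a prism]{Local well-posedness of the 3D Euler equation on a prism with obtuse edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the 3D incompressible Euler equation in a right prism over a convex polygon. Near an obtuse edge the velocity is in general only H\"older continuous. We prove that every $C^3$ initial vorticity which vanishes on the boundary generates a local solution, unique among solutions whose vorticity is H\"older continuous and vanishes on the walls at a specified rate. No symmetry or sign condition is needed. When the initial flow goes around each obtuse edge in a definite direction, we also find the exact H\"older threshold. All such $C^\kappa$ vorticities generate a solution with H\"older continuous vorticity vanishing on the walls if and only if $\kappa>2-2\nu$, where $\nu\pi$ is the smallest obtuse angle.
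\end{abstract}

\maketitle

\section{Introduction}

Containers of fluid usually have edges, and the classical local theory of the Euler equation does not cover most of them. That theory needs a Lipschitz velocity, whereas near an edge of obtuse angle the velocity gradient is unbounded even when the vorticity is smooth. In two dimensions this is an obstacle to uniqueness only. In three dimensions the unbounded gradient also stretches the vorticity, and so existence is in question as well. In this paper we prove local existence and uniqueness in all convex right prisms for vorticity which vanishes on the boundary. The proof rests on a singular change of variables in which the flow becomes Lipschitz.

The incompressible Euler equation on a domain $\Omega\subset\R^3$ is
\begin{equation}\label{eq:Euler}
\partial_t u+(u\cdot\nabla)u=-\nabla p,\qquad \nabla\cdot u=0\quad\text{in }\Omega,\qquad u\cdot n=0\quad\text{on }\partial\Omega.
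\end{equation}
The vorticity $\w=\curl u$ solves $\partial_t\w+(u\cdot\nabla)\w=(\w\cdot\nabla)u$. In terms of the flow map $X$ of $u$, this is Cauchy's formula
\begin{equation}\label{eq:Cauchy}
\w(X(y,t),t)=\nabla X(y,t)\,\w_0(y).
\end{equation}

When the boundary is smooth or absent, local well-posedness is classical. The H\"older theory goes back to Lichtenstein \cite{Li25} and G\"unther, and for bounded domains we refer to \cite{EbMa70,Sw73,BoBr74,Te75}. These results control \eqref{eq:Cauchy} through elliptic estimates such as
\begin{equation}\label{eq:Lip}
\|\nabla u\|_{L^\infty}\le C\|\w\|_{C^\alpha}.
\end{equation}

For domains with corners, most of the literature is two dimensional. There weak solutions exist in great generality \cite{GeLa13}, and they are unique when no angle exceeds $\pi/2$ \cite{BaDiTe13,LaMiWa14,DiTe15}. For obtuse corners, uniqueness was proved by Lacave and Zlato\v{s} \cite{LaZl19} for vorticity which is constant near the boundary, and by Agrawal and Nahmod \cite{AgNa22} for non-negative vorticity supported in one half of a sector. Choi \cite{Ch26} and Guo \cite{Gu26} recently determined which H\"older and Sobolev classes are propagated in a sector. In particular \cite{Gu26} shows that in an obtuse sector no class $H^s$ with $s>2$ is preserved.

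Much less is known in three dimensions. Zaj\k{a}czkowski \cite{Za84} solved a flow-through problem in domains with dihedral angles $\pi/m$, where $m\ge2$ is an integer. Elgindi and Jeong \cite{ElJe19,ElJe21} proved local well-posedness and blow-up in certain domains with edges, using reflection symmetries. In these works the velocity is Lipschitz. We know of no earlier result in which the velocity fails to be Lipschitz at an edge that meets the support of the vorticity.

To state our results, let $P\subset\R^2$ be a bounded open convex polygon with at least one obtuse angle, and let $\Omega=P\times(0,L)$. We write $x=(x_h,z)$ and $d(x)=\dist(x_h,\partial P)$. Let $\nu_*\pi$ be the smallest obtuse angle of $P$ and put
\[
\kappa_*=2-2\nu_*\in(0,1).
\]
The initial velocity $u_0\in L^2(\Omega)$ is always divergence free and tangent to the boundary. On the vorticity we impose
\begin{equation}\label{eq:bc}
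\w=0\ \text{ on }\partial P\times[0,L],\qquad \w\times n=0\ \text{ on }P\times\{0,L\}.
\end{equation}
This holds in particular if $\w=0$ on $\partial\Omega$. A \emph{H\"older solution} is a solution whose vorticity satisfies \eqref{eq:bc} and is bounded in $C^\alpha(\overline\Omega)$ for some $\alpha>0$; see Definition~\ref{def:sol}. Our main result is the following.

\begin{thm}\label{thm:main}
There are constants $c,C>0$ depending only on $\Omega$ with the following property. Let $\w_0=\curl u_0$ satisfy \eqref{eq:bc} and $\|\w_0\|_{C^3(\overline\Omega)}\le N$, and let $T=c/N$. Then \eqref{eq:Euler} has a H\"older solution on $[0,T]$ with initial data $u_0$ and with $|\w|\le CNd$.

On $[0,T]$, and on any shorter interval, this is the only H\"older solution with this data for which $d^{-\mu}\w$ is bounded for some $\mu>\kappa_*$. The map $\w_0\mapsto u$ is Lipschitz from the set of such data, with the $C^3$ norm, to $C([0,T];L^2(\Omega))$.
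\end{thm}

Near a vertical edge of angle $\nu\pi>\pi/2$, use polar coordinates $(r,\theta)$ with $0<\theta<\nu\pi$. We will see that the horizontal velocity has the form
\begin{equation}\label{eq:leading}
u_h=b(z,t)\,Z+O(r),\qquad Z=\nabla\big(r^{1/\nu}\cos(\theta/\nu)\big).
\end{equation}
We call $b$ the \emph{edge coefficient}. Its sign is the direction in which the fluid goes around the edge. At $t=0$ it is a non-trivial bounded linear function of $\w_0$. Hence for an open and dense set of data in Theorem~\ref{thm:main}, the velocity is no better than $C^{1/\nu-1}$ on an initial time interval, and \eqref{eq:Lip} fails. Theorem~\ref{thm:main} allows $b$ to vanish and to change sign in any manner. If $b$ has no zeros, we can treat rough data up to the exact threshold.

\begin{thm}\label{thm:sharp}
Let $0<\kappa\le1$. Consider data such that $\w_0\in C^{0,\kappa}(\overline\Omega)$ satisfies \eqref{eq:bc} and the edge coefficient of $u_0$ has no zero on any of the closed obtuse edges.
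\begin{enumerate}
\item If $\kappa>\kappa_*$, then for each such datum there is $T>0$ such that \eqref{eq:Euler} has exactly one H\"older solution on $[0,T]$.
\item If $\kappa\le\kappa_*$, then there is such a datum for which \eqref{eq:Euler} has no H\"older solution on any interval $[0,T]$ with $T>0$.
\end{enumerate}
\end{thm}

Two questions are left open. We do not treat vorticity which is non-zero on the lateral boundary. We also do not treat general polyhedra: our analysis of an edge is local, but we remove the vertices of the prism by reflection.

The difficulty is that a particle at a small distance $d$ from the boundary can pass the edge in a short time, and in doing so it stretches vectors by a factor of order $d^{2\nu-2}$. This is the source of the exponent $\kappa_*$. If $b$ changes sign, the particle may pass the edge many times, and we have no control on the number of passages. The usual bound $|\nabla X|\le\exp\int|\nabla u|\,dt$ loses the factor $d^{2\nu-2}$ on each passage, so no finite order of vanishing of $\w_0$ can compensate for it.

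The main idea is best seen on the model equation
\begin{equation}\label{eq:model}
\frac{dx}{dt}=b(t)\,Z(x).
\end{equation}
The stream function $\psi=r^{1/\nu}\sin(\theta/\nu)$ is conserved. Let $\tau$ be the time needed to travel along $Z$ from the bisector, so that $Z\cdot\nabla\tau=1$. In the variables $(\tau,\psi)$ the flow of \eqref{eq:model} is a translation. Thus the stretching produced by one passage is undone when the particle returns. For the full velocity we have to show that the remainder in \eqref{eq:leading}, and the dependence of $b$ on $z$, do not spoil this cancellation. We do so in four steps.

\smallskip
\emph{Step 1}: Replace $\psi$ by $\psi^{2\nu-1}$, which has the same homogeneity as $\tau$. If $|\w|\lesssim d^\mu$ with $\mu>\kappa_*$, the velocity is Lipschitz in the variables $(\tau,\psi^{2\nu-1},z)$.

\smallskip
\emph{Step 2}: In these variables a smooth divergence free field which vanishes on the boundary has components of size $O(\psi)$. By Step 1 this persists, and so $|\w|\lesssim d$. As $\kappa_*<1$, this is more than Step 1 requires.

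\smallskip
\emph{Step 3}: Use the surplus to propagate a H\"older norm of $\w$ with a small exponent.

\smallskip
\emph{Step 4}: Compare two velocities in $L^2$. The displacement between their flows enters only through its cross product with $\w$, so the stretching factor is paid only once.

\smallskip
These steps are Lemma~\ref{lem:edge}, Lemma~\ref{lem:data}, Proposition~\ref{prop:vorticity} and Proposition~\ref{prop:energy}. Some ingredients have two dimensional precedents. On the walls $\tau$ is a multiple of $r^{2-1/\nu}$, which is the substitution used in \cite{AgNa22} for a model ODE on the boundary. The use of a corner coefficient of fixed sign, as in Theorem~\ref{thm:sharp}, also appears there. A change of variables which removes a rough conformal factor from the planar flow was introduced in \cite{AgNa23}; it is bi-Lipschitz, and corners are excluded. Our elliptic estimates are of the standard type for edges \cite{Da88,MaRo10}, and we derive them by Campanato's iteration \cite{Ca64}.

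In \S\ref{sec:notation} we fix the notation and construct the new variables. In \S\ref{sec:flow} we estimate the velocity, its flow and the transported vorticity. In \S\ref{sec:energy} we prove the energy estimate and deduce existence and uniqueness. In \S\ref{sec:loss} we prove Theorem~\ref{thm:sharp}(2). The appendix, \S\ref{sec:appendix}, contains the expansion in a wedge.

\section{Notation and Preliminaries}\label{sec:notation}

After rescaling we assume that $P$ has diameter at most $1$. We write $a\lesssim b$ if $a\le Cb$ with $C$ depending only on $\Omega$ and on the exponents $\kappa,\mu,\alpha$, and $a\approx b$ if $a\lesssim b\lesssim a$. Matrices carry the operator norm.

Let $H$ be the orthogonal complement of $\nabla H^1(\Omega)$ in $L^2(\Omega;\R^3)$, and let $\PP$ be the orthogonal projection onto $H$. A curl free $L^2$ field on the convex set $\Omega$ lies in $\nabla H^1(\Omega)$. Therefore
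\begin{equation}\label{eq:proj}
u\in H,\quad m\in L^2,\quad \curl u=\curl m\qquad\Longrightarrow\qquad u=\PP m.
\end{equation}
If $\w$ is bounded, continuous and divergence free on a convex open set whose closure contains the origin, then Poincar\'e's formula
\begin{equation}\label{eq:Poincare}
\Pi\w(x)=\int_0^1 s\,\w(sx)\times x\,ds
\end{equation}
defines a field with curl $\w$. Hence each such $\w$ on $\Omega$ is the curl of exactly one $u\in H$, namely $\PP\Pi\w$, and $\|u\|_{L^2}\lesssim\|\w\|_{L^\infty}$.

\begin{definition}\label{def:sol}
A \emph{H\"older solution} on $[0,T]$ is a function $u\in C([0,T];H)$ such that $\w(t)=\curl u(t)$ satisfies \eqref{eq:bc}, is bounded in $C^\alpha(\overline\Omega)$ uniformly in $t$ for some $\alpha>0$, and
\[
u(t)=u_0-\int_0^t\PP(\w\times u)(s)\,ds.
\]
\end{definition}

This is the usual weak form of \eqref{eq:Euler}, because $(u\cdot\nabla)u=\w\times u+\nabla|u|^2/2$.

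We extend all fields to $D=P\times\R$ by repeated reflection in the planes $z\in L\mathbb Z$, taking $u_h,\w_3$ even and $u_3,\w_h$ odd. The extension of $u\in H$ is divergence free and tangent to $\partial D$, and its curl is the extension of $\w$. By \eqref{eq:bc}, reflection preserves the H\"older continuity of $\w$. From now on, faces and edges are those of $D$.

For $0<\alpha\le\mu<1$ define
\[
\|\w\|_{\mu,\alpha}=\sup_{x\in D}\frac{|\w(x)|}{d(x)^\mu}+\sup_{x\in D}\ \sup_{0<|x-x'|\le d(x)/2}d(x)^{\alpha-\mu}\,\frac{|\w(x)-\w(x')|}{|x-x'|^\alpha}.
\]
This norm controls the $C^\alpha$ norm. More precisely, on a ball of radius $\rho$ in which $d\lesssim\rho$ we have $\sup|\w|+\rho^\alpha[\w]_{C^\alpha}\lesssim\rho^\mu\|\w\|_{\mu,\alpha}$. Conversely, if $\w$ is H\"older continuous and $d^{-\mu_0}\w$ is bounded, then by interpolation $\|\w\|_{\mu,\alpha}<\infty$ for each $\mu<\min\{\mu_0,1\}$ and all small $\alpha$.

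We always take $\mu$ such that $2+\mu\ne k/\nu+l$ for all integers $k,l\ge0$ and all angles $\nu\pi$ of $P$. This excludes finitely many values.

Fix a small $\rho_0>0$ such that the discs of radius $10\rho_0$ about the vertices of $P$ are disjoint and meet $P$ in sectors. Consider an edge of obtuse angle $\nu\pi$, and write $x_h=w=re^{i\theta}$ with $0<\theta<\nu\pi$. Statements \emph{near the edge} refer to the region $r\le4\rho_0$. Put
\[
\lambda=\frac1\nu\in(1,2),\qquad\gamma=2\nu-1\in(0,1),\qquad \phi+i\psi=w^\lambda,\qquad Z=\nabla\phi.
\]
The field $Z$ is tangent to both faces. We have $Z\cdot\nabla\psi=0$, $|Z|=|\nabla\psi|=\lambda r^{\lambda-1}$ and $Z\cdot\nabla\theta=-\lambda r^{\lambda-2}\sin\lambda\theta$. We will often use
\begin{gather}
\lambda\gamma=2-\lambda,\qquad \lambda(1-\gamma)=2\lambda-2,\qquad\lambda-1<1-\gamma\le\kappa_*,\label{eq:exponents}\\
d\approx r\sin\lambda\theta,\qquad\psi\approx r^{\lambda-1}d,\qquad d^2\lesssim\psi\lesssim d.\label{eq:psid}
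\end{gather}

The travel time is
\[
\tau=\frac{\psi^\gamma}{\lambda}\int_\theta^{\nu\pi/2}(\sin\lambda s)^{-1-\gamma}\,ds.
\]
It is homogeneous of degree $2-\lambda$ and satisfies $Z\cdot\nabla\tau=1$. Near $s=0$ the integrand is $s^{-1-\gamma}$ times an analytic function. Integrating term by term, and using the symmetry about the bisector, we find that in each half of the sector
\begin{equation}\label{eq:tau0}
\tau=\tau_0+C_0\psi^\gamma,\qquad Z\cdot\nabla\tau_0=1.
\end{equation}
Here $C_0$ is a constant, and $\tau_0$ is homogeneous of degree $2-\lambda$ and smooth up to the face for $r>0$. The new variables, and the corresponding length of a vector $\xi$ at the point $x$, are
\[
\Phi=(\tau,\psi^\gamma,z),\qquad|\xi|_*=|(\xi\cdot\nabla)\Phi(x)|.
\]

\begin{lemma}\label{lem:norm}
Near an obtuse edge write $\xi=\xi^\parallel Z+\xi^\perp+\xi_3e_3$, where $\xi^\parallel\in\R$ and $\xi^\perp$ is parallel to $\nabla\psi$. Then
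\[
|\xi|_*\approx|\xi^\parallel|+\psi^{\gamma-1}|\xi\cdot\nabla\psi|+|\xi_3|,\qquad|\xi_h|\lesssim r^{\lambda-1}|\xi|_*,\qquad|\xi|\lesssim|\xi|_*\lesssim d^{\gamma-1}|\xi|.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:tau0}, replacing $\tau$ by $\tau_0$ gives an equivalent norm. As $\psi\le r^\lambda$, \eqref{eq:exponents} gives
\[
r^{1-\lambda}|\xi^\perp|\approx r^{2-2\lambda}|\xi\cdot\nabla\psi|\le\psi^{\gamma-1}|\xi\cdot\nabla\psi|.
\]
Since $\xi\cdot\nabla\tau_0=\xi^\parallel+O(r^{1-\lambda}|\xi^\perp|)$, all claims but the last inequality follow. For that one, note that $r^{1-\lambda}\le r^{\gamma-1}\le d^{\gamma-1}$ and $\psi^{\gamma-1}|\nabla\psi|\approx r^{(\lambda-1)\gamma}d^{\gamma-1}$.
\end{proof}

The next lemma is the only place where three derivatives of the data are used.

\begin{lemma}\label{lem:data}
Let $\w_0$ be divergence free, satisfy \eqref{eq:bc} and have $\|\w_0\|_{C^3(\overline\Omega)}\le N$. Then $|\w_0|_*\lesssim N\psi$ near each obtuse edge.
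\end{lemma}

\begin{proof}
Let $d_1=r\sin\theta$ and $d_2=r\sin(\nu\pi-\theta)$, and put $\w^i=\w_0\cdot\nabla d_i$. In the linear coordinates $(d_1,d_2,z)$ the divergence condition reads $\partial_1\w^1+\partial_2\w^2+\partial_z\w_{0,3}=0$. As $\w_0$ vanishes on the face $d_i=0$, so does $\partial_i\w^i$. For $\rho_0$ small, Taylor's formula therefore gives
\[
|\w^1|\lesssim Nd_1^2d_2,\qquad|\w^2|\lesssim Nd_1d_2^2,\qquad|\w_{0,3}|\lesssim Nd_1d_2.
\]
The function $\psi/(d_1d_2)$ is homogeneous of degree $\lambda-2<0$, and is smooth and positive up to the faces. Hence $d_1d_2\lesssim\psi$ and
\[
\frac{|\w_0\cdot\nabla\psi|}{\psi}\lesssim\frac{|\w^1|}{d_1}+\frac{|\w^2|}{d_2}\lesssim N\psi,\qquad|\w_0^\parallel|\lesssim Nr^{2-\lambda}d_1d_2\lesssim N\psi.
\]
Now apply Lemma~\ref{lem:norm}.
\end{proof}

\section{The Velocity and its Flow}\label{sec:flow}

\subsection{Estimates for the velocity}

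In this subsection $u\in H$ does not depend on time, and $\w=\curl u$ satisfies $\|\w\|_{\mu,\alpha}\le M$.

We will use the Schauder estimate in the following form. Let $B$ be a ball of radius $\rho$, centered in $\overline D$, which meets at most one face and in which $d\lesssim\rho$. Let $g$ be divergence free in $B\cap D$ and tangent to the face, with $\curl g=\w$. Then $g$ is $C^{1,\alpha}$ on $\frac12B\cap\overline D$, and on this set
\begin{equation}\label{eq:Schauder}
\rho^{-1}|g|+|\nabla g|\lesssim\rho^{-5/2}\|g\|_{L^2(B\cap D)}+M\rho^\mu.
\end{equation}
To see this, reflect $g$ in the face. The reflected vorticity is H\"older continuous because $\w$ vanishes there, and the interior estimates for $\Delta g=-\curl\w$ apply \cite{GiTr01}.

\begin{lemma}\label{lem:velocity}
The velocity has the following properties.
\begin{enumerate}
\item $|u|\lesssim M$ in $D$, and $|\nabla u|\lesssim M$ at distance at least $\rho_0/2$ from the obtuse edges.
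\item If $|x-x'|\le\delta\,d(x)^3$ with $\delta\le1/4$, then $|\nabla u(x)-\nabla u(x')|\lesssim M\delta^\alpha d(x)^\mu$.
\item Let $x$ be near an obtuse edge, and put the origin at the point of the edge closest to $x$. There are constants $b,c_0,\dots,c_3=O(M)$, depending only on $u$ and on this origin, such that
\begin{equation}\label{eq:expansion}
u=c_0e_3+bZ+c_1(2ze_3-x_h)+c_2(zZ+\phi e_3)+c_3\nabla\Real w^{2\lambda}+g.
\end{equation}
The field $g$ is tangent to the faces. With $r=r(x)$ and a small constant $\epsilon_0=\epsilon_0(P)$,
\begin{equation}\label{eq:g}
|g|\lesssim Mr^{1+\mu},\qquad|\nabla g|\lesssim Mr^\mu\qquad\text{on }B(x,\epsilon_0r)\cap\overline D.
\end{equation}
If $d(x)\le\epsilon_0r/16$ and $\bar x$ is the boundary point closest to $x$, then
\begin{equation}\label{eq:gface}
|\nabla g(x)-\nabla g(\bar x)|\lesssim Md(x)^\mu.
\end{equation}
\end{enumerate}
\end{lemma}

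\begin{proof}
We begin with (3). Let $x$ be within $4\rho_0$ of an edge, obtuse or not, and choose the origin as stated. Lemma~\ref{lem:wedge} gives a combination $G$ of the fields $\nabla h_{kl}$, with coefficients $O(M)$, such that $g=u-G$ has mean square $O(M^2r^{2+2\mu})$ on $B(0,2r)\cap D$. Then \eqref{eq:Schauder} on $B(x,2\epsilon_0r)$ gives \eqref{eq:g}. At an obtuse edge, each non-constant $h_{kl}$ of degree less than $3$ is a multiple of one of
\[
z,\qquad\phi,\qquad z^2-r^2/2,\qquad z\phi,\qquad\Real w^{2\lambda}.
\]
This proves \eqref{eq:expansion}.

Next apply Lemma~\ref{lem:wedge} with $\nu=1$ to $g$ in the half ball $B(\bar x,\epsilon_0r/2)\cap D$, rescaled to unit size. We obtain an affine field $G'$ such that $g-G'$ has mean square $O(M^2\rho^{2+2\mu})$ on $B(\bar x,\rho)\cap D$. By \eqref{eq:Schauder} with $\rho=4d(x)$, we have $|\nabla g-\nabla G'|\lesssim Md(x)^\mu$ at both $x$ and $\bar x$. This proves \eqref{eq:gface}.

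At an edge which is not obtuse, every non-constant $h_{kl}$ other than $z$ has degree at least $2$, so $|\nabla G(x)|\lesssim M$. Away from the edges we use \eqref{eq:Schauder} on balls of fixed size. This proves (1).

For (2) let $d=d(x)$, and let $\zeta$ be a standard cutoff which equals $1$ on $B(x,d/3)$ and is supported in $B(x,d/2)$. The field $u_1=\curl(-\Delta)^{-1}(\zeta\w)$ satisfies $|u_1|\lesssim M$ and $[\nabla u_1]_{C^\alpha}\lesssim Md^{\mu-\alpha}$. The difference $u-u_1$ is harmonic in $B(x,d/3)$, so its second derivatives are $O(Md^{-2})$ in $B(x,d/4)$. Hence $|\nabla u(x)-\nabla u(x')|\lesssim M\delta^\alpha d^\mu+M\delta d$.
\end{proof}

The constant $b$ in \eqref{eq:expansion}, as a function of the height of the origin, is the edge coefficient $b(z)$. Let $\eta=\log\tan(\lambda\theta/2)$.

\begin{lemma}\label{lem:edge}
The following hold near an obtuse edge, with $b=b(z)$.
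\begin{enumerate}
\item We have
\begin{gather*}
|u_h-bZ|\lesssim Mr,\qquad|\nabla u-b\nabla Z|\lesssim M,\\
|u\cdot\nabla\psi|\lesssim M\psi,\qquad|u\cdot\nabla\eta+\lambda^2br^{\lambda-2}|\lesssim M.
\end{gather*}
\item If $\mu\ge1-\gamma$, then $|(\xi\cdot\nabla)(u\cdot\nabla\Phi)|\lesssim M|\xi|_*$ for all $\xi\in\R^3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $x$ and use \eqref{eq:expansion}. The coefficients are then constants, and $z=0$ at $x$.

(1) The first two estimates follow at once from \eqref{eq:g}. Since $\Real w^{2\lambda}=\phi^2-\psi^2$, we have
\begin{equation}\label{eq:q}
q:=u\cdot\nabla\psi=-\lambda c_1\psi-2c_3|Z|^2\psi+g\cdot\nabla\psi.
\end{equation}
Thus $|q|\lesssim Mr^\lambda$ and $|\nabla q|\lesssim Mr^{\lambda-1}$ on $B(x,\epsilon_0r)\cap\overline D$. As $q$ vanishes on the faces, $|q(x)|\lesssim Mr^{\lambda-1}d\approx M\psi$. In the same way $(u-bZ)\cdot\nabla\theta$ is $O(M)$, has gradient $O(M/r)$ and vanishes on the faces, so it is $O(M\sin\lambda\theta)$. The last estimate follows because $\nabla\eta=\lambda\nabla\theta/\sin\lambda\theta$.

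(2) We treat the three components of $\Phi$ in reverse order. By \eqref{eq:expansion} we have $|\nabla u_3|\lesssim M$, which settles the third.

For the second, we claim that at $x$
\begin{equation}\label{eq:tangential}
|Z\cdot\nabla q|+|\partial_zq|\lesssim M\psi^{1-\gamma}.
\end{equation}
Both derivatives annihilate the first term in \eqref{eq:q}. The second term contributes $O(M\psi r^{3\lambda-4})$, which is acceptable since $\psi^\gamma r^{3\lambda-4}\le r^{2\lambda-2}\le1$. For the third term let $V$ be $Z$ or $e_3$, and put
\[
Q=V\cdot\nabla(g\cdot\nabla\psi)=\big((V\cdot\nabla)g\big)\cdot\nabla\psi+g\cdot(V\cdot\nabla)\nabla\psi.
\]
If $d\le\epsilon_0r/16$, then $Q(\bar x)=0$, because $V$ is tangent to the face and $g\cdot\nabla\psi$ vanishes on it. Using $|V|\lesssim1$, $|\nabla V|\lesssim1/r$, \eqref{eq:g} and \eqref{eq:gface}, we get
\[
|Q(x)|=|Q(x)-Q(\bar x)|\lesssim Mr^{\lambda-1}d^\mu+Mr^{\lambda-2+\mu}d\lesssim Mr^{\lambda-1}d^\mu.
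\]
If $d>\epsilon_0r/16$, the same bound follows from \eqref{eq:g} alone. As $r^{\lambda-1}d^\mu\lesssim\psi^\mu\le\psi^{1-\gamma}$, this proves \eqref{eq:tangential}.

We also have $|\xi^\perp\cdot\nabla q|\lesssim Mr^{\lambda-1}|\xi^\perp|\lesssim M|\xi\cdot\nabla\psi|$. Since $u\cdot\nabla\psi^\gamma=\gamma\psi^{\gamma-1}q$, Lemma~\ref{lem:norm} now gives
\[
|\xi\cdot\nabla(u\cdot\nabla\psi^\gamma)|\lesssim\psi^{\gamma-2}|q|\,|\xi\cdot\nabla\psi|+\psi^{\gamma-1}|\xi\cdot\nabla q|\lesssim M|\xi|_*.
\]

For the first component we may now replace $\tau$ by $\tau_0$. By \eqref{eq:tau0},
\[
u\cdot\nabla\tau_0=b+c_2z+\big(g-c_1x_h+c_3\nabla\Real w^{2\lambda}\big)\cdot\nabla\tau_0.
\]
The horizontal gradient of the right side is $O(Mr^{1-\lambda})$. Its $z$ derivative is $O(M+Mr^{\mu+1-\lambda})$, which is $O(M)$ because $\mu\ge1-\gamma>\lambda-1$. We conclude by using $|\xi_h|\lesssim r^{\lambda-1}|\xi|_*$.
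\end{proof}

By part (1) we have $|b(z)-u\cdot Z/|Z|^2|\lesssim Mr^{2-\lambda}$. Hence $b$ is continuous in $z$ and linear in $u$. Evaluating this on the bisector at a small fixed $r$, and using the interior gradient bound, we also get
\begin{equation}\label{eq:bcont}
\sup_z|b(z)|\to0\quad\text{as }\|u\|_{L^2}\to0,\text{ uniformly for }\|\w\|_{\mu,\alpha}\le M.
\end{equation}

\subsection{Properties of the flow}

We prove Theorem~\ref{thm:main} and Theorem~\ref{thm:sharp}(1) together, and call their settings Case I and Case II.
\begin{itemize}
\item In Case I we have $\|\w_0\|_{C^3}\le N$. We put $\kappa=\mu_1=1$ and require $\mu>\kappa_*$.
\item In Case II we have $\|\w_0\|_{C^{0,\kappa}}\le N$, and we put $\mu_1=\kappa-\kappa_*$.
\end{itemize}
In both cases $|\w_0|\lesssim Nd^\kappa$.

\begin{definition}
A field $v\in C([0,T];H)$ is \emph{admissible}, with bound $M$, if
\[
\sup_t\|\curl v(t)\|_{\mu,\alpha}\le M,\qquad\int_0^T\|v(t)\|_{L^\infty}\,dt\le\rho_0.
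\]
In Case II we also require that on each obtuse edge the product of the edge coefficients of $v(t)$ and $u_0$ is non-negative for all $t$.
\end{definition}

These conditions define a convex set which contains $0$. From now on, implicit constants may also depend on an upper bound for $MT$.

Let $v$ be admissible. By Lemma~\ref{lem:velocity} and interpolation, $v$ and $\nabla v$ are continuous on $D\times[0,T]$, so $v$ has a local $C^1$ flow. Along a trajectory $x(t)$ we write $d_t=d(x(t))$ and $\psi_t=\psi(x(t))$, and we let $F(s,t)$ be the Jacobian matrix of the flow from time $s$ to time $t$. Then
\[
|F(s,t)|\le\Lambda(s,t):=\exp\Big|\int_s^t|\nabla v(x(t'),t')|\,dt'\Big|.
\]
Call a trajectory \emph{near} if it comes within $3\rho_0$ of an obtuse edge, and \emph{far} if one of its points is at distance at least $2\rho_0$ from all obtuse edges. Each trajectory is of at least one of these types. A near trajectory stays in $r\le4\rho_0$, and a far one stays at distance at least $\rho_0$ from the obtuse edges.

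\begin{prop}\label{prop:flow}
Let $v$ be admissible and let $s,t\in[0,T]$.
\begin{enumerate}
\item On a far trajectory, $d_s\approx d_t$ and $\Lambda(s,t)\lesssim1$.
\item On a near trajectory, $\psi_s\approx\psi_t$.
\item In Case I, on a near trajectory, $|F(s,t)\xi|_*\approx|\xi|_*$ and $|F(s,t)|\lesssim d_s^{\gamma-1}$.
\item In Case II, on a near trajectory, $\Lambda(s,t)\lesssim\psi_t^{2\nu}/(d_sd_t)$.
\end{enumerate}
Consequently, on every trajectory and for all $s,t,t'\in[0,T]$,
\begin{equation}\label{eq:crude}
d_s\gtrsim d_t^2,\qquad|F(s,t)|\lesssim d_{t'}^{-2}.
\end{equation}
The flow $X(\cdot,t)$ is a volume preserving $C^1$ diffeomorphism of $D$. It commutes with the reflections and preserves $\Omega$.
\end{prop}

\begin{proof}
We argue on an interval on which the trajectory exists. Parts (1) and (2) then show that it cannot reach $\partial D$ in either direction of time.

On a far trajectory $|\nabla v|\lesssim M$. As $v$ is tangent to the faces, Lemma~\ref{lem:velocity}(1) also gives $|\frac{d}{dt}d_t|\lesssim Md_t$ for a.e. $t$. This proves (1). Part (2) follows from $|v\cdot\nabla\psi|\lesssim M\psi$.

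If $\xi(t)=F(s,t)\xi$, then $\xi'=(\xi\cdot\nabla)v$, and the chain rule gives
\[
\frac{d}{dt}\big((\xi\cdot\nabla)\Phi\big)=(\xi\cdot\nabla)(v\cdot\nabla\Phi).
\]
So (3) follows from Lemma~\ref{lem:edge}(2), Gronwall's inequality and Lemma~\ref{lem:norm}.

For (4) put $a=b\,|\nabla Z|=\lambda(\lambda-1)br^{\lambda-2}$, evaluated along the trajectory. Lemma~\ref{lem:edge}(1) gives
\begin{equation}\label{eq:a}
|\nabla v|\le|a|+O(M),\qquad a=-(1-\nu)\frac{d\eta}{dt}+O(M).
\end{equation}
In Case II the function $a$ does not change sign. Hence $\log\Lambda(s,t)\le(1-\nu)|\eta(t)-\eta(s)|+O(MT)$. It remains to note that $e^{|\eta|}\approx r/d$ and $(r/d)^{1-\nu}\approx\psi^\nu/d$.

Finally, in both (3) and (4) we have $|F(s,t)|\lesssim\psi_t^{-1}$. Thus \eqref{eq:crude} follows from \eqref{eq:psid}.
\end{proof}

For admissible $v$ with flow $X$, define $\w^v$ by \eqref{eq:Cauchy}. It is continuous on $D\times[0,T]$ and has the reflection symmetry. It is divergence free, since $\int\w^v\cdot\nabla\varphi=\int\w_0\cdot\nabla(\varphi\circ X)=0$ for every test function $\varphi$.

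\begin{prop}\label{prop:vorticity}
Let $v$ be admissible and put $K=8+3/\kappa$.
\begin{enumerate}
\item $|\w^v|\lesssim Nd^{\mu_1}$.
\item On every trajectory, $|F(t,s)|\,|\w^v(x(s),s)|\lesssim N$ for $0\le s\le t\le T$.
\item If $\mu+K\alpha\le\mu_1$, then $\|\w^v(t)\|_{\mu,\alpha}\lesssim N$ for all $t\in[0,T]$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $\xi(s)=\w^v(x(s),s)=F(0,s)\w_0(x(0))$. On far trajectories (1) and (2) are clear. On a near trajectory in Case I, Lemma~\ref{lem:data} and Proposition~\ref{prop:flow} give
\begin{equation}\label{eq:caseI}
|\xi(s)|\lesssim|\xi(s)|_*\lesssim N\psi_t,\qquad|F(t,s)|\lesssim\psi_t^{-1}.
\end{equation}
On a near trajectory in Case II, as $\kappa\le1$ and $d\gtrsim\psi$, we have
\begin{equation}\label{eq:caseII}
d_0^\kappa\,\Lambda(0,t)\lesssim\psi_t^{2\nu}d_0^{\kappa-1}d_t^{-1}\lesssim\psi_t^{\kappa+2\nu-2}\lesssim d_t^{\mu_1}.
\end{equation}
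Since $|F(t,s)|\,|F(0,s)|\le\Lambda(0,t)$, parts (1) and (2) follow in both cases.

For (3) fix $t$ and two points $x,x'$ with $|x-x'|\le d/2$, where $d=d(x)$. Put $\delta=|x-x'|/d^K$. It is enough to show that
\begin{equation}\label{eq:Holder}
|\w^v(x,t)-\w^v(x',t)|\lesssim Nd^{\mu_1}\delta^\alpha.
\end{equation}
By (1) we may assume that $\delta$ is smaller than any fixed constant. Let $x(s)$ and $x'(s)$ be the trajectories which pass through $x$ and $x'$ at time $t$, and let $\tilde\xi(s)=\w^v(x'(s),s)$. The quantities $F,\Lambda,d_s$ refer to $x(s)$. Applying \eqref{eq:crude} to the trajectories through the segment $[x,x']$, we get
\[
|x(s)-x'(s)|\lesssim\delta d^{K-2}\lesssim\delta d_s^3.
\]
By Lemma~\ref{lem:velocity}(2), the values of $\nabla v$ on the two trajectories differ by $O(M\delta^\alpha d_s^\mu)$. Duhamel's formula for $\xi-\tilde\xi$ then gives
\[
|\xi(t)-\tilde\xi(t)|\lesssim Nd^{-2}\big(\delta d^{K-2}\big)^\kappa+M\delta^\alpha\int_0^t|F(s,t)|\,d_s^\mu\,|\tilde\xi(s)|\,ds.
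\]
The first term is at most $Nd\,\delta^\alpha$, because $\kappa(K-2)\ge3$ and $\alpha\le\kappa$. We claim that the integrand is $O(Nd^{\mu_1})$.

If $x$ is at distance at least $2\rho_0$ from the obtuse edges, then $x(s)$ is far, and the claim follows from (1) and $d(x'(s))\approx d_s\approx d$. Otherwise both trajectories are near the same edge. In Case I we have $|F(s,t)|d_s^\mu\lesssim1$, since $\mu>1-\gamma$, and $|\tilde\xi(s)|\lesssim N\psi(x')\lesssim Nd$ by \eqref{eq:caseI}. In Case II the two values of $\nabla v$ differ by $O(M)$, so $|\tilde\xi(s)|\lesssim Nd_0^\kappa\Lambda(0,s)$. The integrand is then $O(Nd_0^\kappa\Lambda(0,t))$, and \eqref{eq:caseII} applies. This proves the claim and \eqref{eq:Holder}.
\end{proof}

\section{Energy Estimate}\label{sec:energy}

For admissible $v$, let $\TT v(t)$ be the element of $H$ whose curl is $\w^v(t)$. By \eqref{eq:Poincare} and dominated convergence, $\TT v\in C([0,T];H)$. Note that $\TT0=u_0$.

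We need one identity. Let $X^\sigma$, $\sigma\in[0,1]$, be volume preserving diffeomorphisms of $\Omega$ which are jointly $C^1$ in $(\sigma,y)$. Define $\w^\sigma$ by $\w^\sigma\circ X^\sigma=\nabla X^\sigma\w_0$. Then, as distributions in $\Omega$,
\begin{equation}\label{eq:variation}
\w^1-\w^0=\curl\int_0^1\big(\partial_\sigma X^\sigma\times\nabla X^\sigma\w_0\big)\circ(X^\sigma)^{-1}\,d\sigma.
\end{equation}
Indeed, for $\varphi\in C_c^\infty(\Omega;\R^3)$ we have $\int\w^\sigma\cdot\varphi=\int\varphi(X^\sigma)\cdot\nabla X^\sigma\w_0$. If $X^\sigma$ is smooth, we differentiate in $\sigma$ and integrate by parts using $\nabla\cdot\w_0=0$. The result is
\[
\int(\curl\varphi)(X^\sigma)\cdot\big(\partial_\sigma X^\sigma\times\nabla X^\sigma\w_0\big)\,dy.
\]
After integration in $\sigma$, the identity involves only first derivatives of $X^\sigma$ on a compact set. The $C^1$ case therefore follows by mollification.

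\begin{prop}\label{prop:energy}
If $v^0$ and $v^1$ are admissible, then
\[
\|\TT v^1(t)-\TT v^0(t)\|_{L^2}\lesssim N\int_0^t\|v^1(s)-v^0(s)\|_{L^2}\,ds.
\]
\end{prop}

\begin{proof}
Let $f=v^1-v^0$. The fields $v^\sigma=v^0+\sigma f$, $\sigma\in[0,1]$, are admissible. Let $X^\sigma$ be their flows at time $t$. Along the trajectory $x(s)$ of $v^\sigma$ which starts at $y$,
\[
\partial_\sigma X^\sigma(y)=\int_0^tF(s,t)f(x(s),s)\,ds,\qquad\nabla X^\sigma(y)\w_0(y)=F(s,t)\,\w^{v^\sigma}(x(s),s).
\]
A matrix $F$ of determinant one satisfies $F\xi\times F\tilde\xi=F^{-T}(\xi\times\tilde\xi)$. Therefore
\[
\partial_\sigma X^\sigma\times\nabla X^\sigma\w_0=\int_0^tF(t,s)^T\big(f\times\w^{v^\sigma}\big)(x(s),s)\,ds.
\]
By Proposition~\ref{prop:vorticity}(2), this is bounded by a constant times $N\int_0^t|f(x(s),s)|\,ds$. As the flows preserve volume, the field under the curl in \eqref{eq:variation} has $L^2$ norm $O(N\int_0^t\|f\|_{L^2}\,ds)$. We conclude by \eqref{eq:proj}.
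\end{proof}

\begin{lemma}\label{lem:fixed}
An admissible field $u$ is a H\"older solution with data $u_0$ if and only if $\TT u=u$.
\end{lemma}

\begin{proof}
Let $\TT u=u$. Using time as the parameter in \eqref{eq:variation}, we get $\w(t)-\w_0=\curl\int_0^tu\times\w\,ds$. By \eqref{eq:proj}, $u$ is a solution.

Conversely, let $u$ be a H\"older solution, and let $\w_\epsilon=\varrho_\epsilon*\w$ be a mollification in space. Locally in $\Omega$ we have $\partial_t\w_\epsilon+(u\cdot\nabla)\w_\epsilon=\varrho_\epsilon*((\w\cdot\nabla)u)+R_\epsilon$, where
\[
R_\epsilon(x)=\int(\w(y)-\w(x))\,(u(x)-u(y))\cdot\nabla\varrho_\epsilon(x-y)\,dy.
\]
On compact sets $R_\epsilon=O(\epsilon^\alpha)$. Each trajectory stays in a compact subset of $\Omega$. Integrating along it and letting $\epsilon\to0$, we obtain \eqref{eq:Cauchy}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Theorem~\ref{thm:sharp}(1)]
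Fix $\mu\in(\kappa_*,1)$ in Case I and $\mu\in(0,\mu_1)$ in Case II. Fix $\alpha\le\mu$ with $\mu+K\alpha\le\mu_1$.

\medskip\noindent\textbf{Step 1: Existence.}
Let $C_1$ be the constant in Proposition~\ref{prop:vorticity}(3) for $MT\le1$, and put $M=C_1N$. Let $\mathcal K$ be the set of admissible fields on $[0,T]$ with bound $M$. If $T\le c/N$ with $c$ small, then $MT\le1$, and by Lemma~\ref{lem:velocity}(1) the bound on the curl alone implies $\int_0^T\|v\|_{L^\infty}dt\le\rho_0/2$. The set $\mathcal K$ is closed in $C([0,T];H)$, by the Arzel\`a--Ascoli theorem and \eqref{eq:bcont}.

In Case I, Proposition~\ref{prop:vorticity}(3) shows that $\TT$ maps $\mathcal K$ into itself. In Case II we must also check the sign. Proposition~\ref{prop:energy} with $v^0=0$ gives $\|\TT v(t)-u_0\|_{L^2}\lesssim NMT$. By \eqref{eq:bcont}, after decreasing $T$, the edge coefficients of $\TT v(t)$ have the same strict signs as those of $u_0$ for all $v\in\mathcal K$.

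For $c$ small, $\TT$ is a contraction on $\mathcal K$ by Proposition~\ref{prop:energy}. Its fixed point $u$ is a H\"older solution by Lemma~\ref{lem:fixed}, and $|\w|\lesssim Nd^{\mu_1}$.

\medskip\noindent\textbf{Step 2: Uniqueness.}
Let $\tilde u$ be another solution on $[0,T']$, $T'\le T$, in the class stated in the theorem. After decreasing $\mu$ and $\alpha$, and keeping $\mu>\kappa_*$ in Case I, both vorticities are bounded in the norm $\|\cdot\|_{\mu,\alpha}$. Let $t_0$ be the largest time such that $u=\tilde u$ on $[0,t_0]$, and suppose that $t_0<T'$.

Up to time $t_0$ we have $\int\|\tilde u\|_{L^\infty}dt\le\rho_0/2$, and in Case II the signs of the edge coefficients are strict. By Lemma~\ref{lem:velocity}(1) and \eqref{eq:bcont}, both fields are therefore admissible on $[0,t_0+\epsilon]$ for some $\epsilon>0$, with some finite bound. By Lemma~\ref{lem:fixed} and Proposition~\ref{prop:energy}, on this interval
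\[
\|u(t)-\tilde u(t)\|_{L^2}\le C\int_0^t\|u(s)-\tilde u(s)\|_{L^2}\,ds.
\]
Hence $u=\tilde u$ on $[0,t_0+\epsilon]$, a contradiction.

\medskip\noindent\textbf{Step 3: Dependence on the data.}
In Case I let $\tilde\w_0$ be a second datum with $C^3$ norm at most $N$, with map $\tilde\TT$ and solution $\tilde u$. Then
\[
u-\tilde u=(\TT u-\TT\tilde u)+(\TT\tilde u-\tilde\TT\tilde u).
\]
Formula \eqref{eq:Cauchy} is linear in $\w_0$. So by Proposition~\ref{prop:vorticity}(1), the last term is $O(\|\w_0-\tilde\w_0\|_{C^3})$ in $L^2$. The first term is absorbed because $\TT$ is a contraction.
\end{proof}

\section{Sharpness of the Exponent}\label{sec:loss}

We first exhibit data whose edge coefficients have no zeros. Let $f\in C_c^\infty(P)$ be non-negative and non-zero. The velocity with vorticity $f(x_h)e_3$ is $(\nabla^\perp\Psi,0)$, where $\Delta\Psi=f$ in $P$ and $\Psi=0$ on $\partial P$. By Hopf's lemma and the maximum principle, $-\Psi\ge c\,\psi$ near each obtuse corner, for some $c>0$. If the edge coefficient were zero, Lemma~\ref{lem:edge}(1) would give $\Psi=O(r^2)$. This is impossible because $\lambda<2$.

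\begin{proof}[Proof of Theorem~\ref{thm:sharp}(2)]
It is enough to treat $\kappa=\kappa_*$. We work near an edge with $\nu=\nu_*$. In this proof constants may depend on the datum and on the supposed solution, but not on $k$.

The symmetric matrix $S=\nabla Z/|\nabla Z|$ has eigenvalues $1,-1,0$. Its quadratic form on horizontal vectors, viewed as complex numbers, is $\Real(e^{i(\lambda-2)\theta}\xi^2)$. So the unit eigenvector for the eigenvalue $1$ is
\[
\mathbf e(\theta)=e^{i(2-\lambda)\theta/2}.
\]
As $\theta$ goes from $\nu\pi$ to $0$, this vector turns through the angle $\gamma\pi/2$, which is less than $\pi/2$.

\medskip\noindent\textbf{Step 1: The datum.}
Let $r_k=2^{-k}$ and $\ell_k=r_k^k$. Let $y_k$ be the point at height $L/2$ which has distance $r_k$ from the edge and distance $\ell_k$ from the face $\theta=\nu\pi$. Fix a smooth divergence free field $U$, supported in $B(0,1/2)$, with $U(0)=\mathbf e(\nu\pi)$. Put
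\[
\w_0=\pm f(x_h)e_3+\epsilon\sum_{k\ge k_0}\ell_k^\kappa\,U\Big(\frac{x-y_k}{\ell_k}\Big).
\]
For $k_0$ large the terms have disjoint supports, so $\w_0\in C^{0,\kappa}(\overline\Omega)$ and \eqref{eq:bc} holds. For $\epsilon>0$ small no edge coefficient has a zero. We choose the sign so that $b>0$ on our edge.

Suppose that a H\"older solution $u$ exists on $[0,T]$. Then $\|\w(t)\|_{\mu,\alpha}\le M$ for some $\mu$, $\alpha$ and $M$. After decreasing $T$ we have $\int_0^T\|u\|_{L^\infty}dt\le\rho_0$, and by \eqref{eq:bcont} also $b\gtrsim1$ on our edge. Proposition~\ref{prop:flow}(1),(2) and \eqref{eq:a} apply to $u$, and so does the derivation of \eqref{eq:Cauchy} in Lemma~\ref{lem:fixed}, as none of them uses $\kappa>\kappa_*$.

\medskip\noindent\textbf{Step 2: The passage.}
Follow the trajectory from $y_k$, and let $\eta_k$ be the initial value of $\eta$. Then $e^{\eta_k}\approx r_k/\ell_k$. We have $r^\lambda=\psi\cosh\eta$, and $\psi$ stays comparable to its initial value. So $r\lesssim r_k$ as long as $|\eta|\le\eta_k$. During this time, for large $k$, Lemma~\ref{lem:edge}(1) gives $-d\eta/dt\gtrsim r_k^{\lambda-2}$. Hence $\eta$ and $\theta$ decrease, and $\eta$ reaches $-\eta_k$ at a time
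\[
t_k\lesssim\eta_k\,r_k^{2-\lambda}\to0.
\]
At time $t_k$ the value of $\sin\lambda\theta$ is the initial one, so $r\approx r_k$ and $d\approx\ell_k$. By \eqref{eq:a},
\begin{equation}\label{eq:total}
\exp\int_0^{t_k}a\,dt\approx e^{2(1-\nu)\eta_k}\approx(r_k/\ell_k)^\kappa.
\end{equation}

\medskip\noindent\textbf{Step 3: The stretching.}
Along the trajectory the vorticity $\xi(t)$ solves $\xi'=(aS+O(M))\xi$ with $a>0$, and $\xi(0)=\epsilon\ell_k^\kappa\,\mathbf e(\nu\pi)$. Let $\hat\xi=\xi/|\xi|$, and let $\chi(t)$ be the angle between $\xi(t)$ and $\mathbf e(\theta(t))$. Then
\[
1-2\sin^2\chi\le\hat\xi\cdot S\hat\xi\le1-\sin^2\chi.
\]
Differentiating $\cos\chi=\hat\xi\cdot\mathbf e$, we find that
\[
\chi'\le-a\sin\chi\cos\chi+\Big|\frac{d\mathbf e}{dt}\Big|+O(M)
\]
for a.e. $t$, as long as $\chi<\pi/2$. Since $\theta$ is monotone, $\chi(0)+\int_0^{t_k}|d\mathbf e/dt|\,dt\le\gamma\pi/2$. Fix $\chi_1\in(\gamma\pi/2,\pi/2)$. For large $k$ it follows that
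\[
\chi(t)+\int_0^ta\sin\chi\cos\chi\,ds\le\chi_1\qquad\text{on }[0,t_k].
\]
In particular $\int_0^{t_k}a\sin^2\chi\,dt\le\chi_1\tan\chi_1$. As $\frac{d}{dt}\log|\xi|\ge a-2a\sin^2\chi-O(M)$, \eqref{eq:total} gives
\[
|\xi(t_k)|\gtrsim\ell_k^\kappa\,(r_k/\ell_k)^\kappa=r_k^\kappa.
\]
On the other hand $|\xi(t_k)|\le Md^\mu\lesssim r_k^{k\mu}$. This is a contradiction for large $k$.
\end{proof}

\section{Appendix}\label{sec:appendix}

Let $0<\nu\le1$ and $\lambda=1/\nu$. Let $W=\{0<\theta<\nu\pi\}\subset\R^3$ and $W_\rho=W\cap B(0,\rho)$, and let $\|g\|_\rho$ be the root mean square of $g$ over $W_\rho$. For integers $k,l\ge0$ put
\[
h_{kl}=r^{k\lambda}\cos(k\lambda\theta)\,|x|^l\,C_l^{(k\lambda+1/2)}(z/|x|),
\]
where $C_l^{(\cdot)}$ is the Gegenbauer polynomial. The function $h_{kl}$ is harmonic, satisfies the Neumann condition on the faces, and is homogeneous of degree $k\lambda+l$.

By the completeness of the cosines and of the Gegenbauer polynomials, the $h_{kl}$ form an orthogonal basis of $L^2(W\cap\partial B(0,1))$. Green's formula then shows two things. The fields $\nabla h_{kl}$ are orthogonal in each $L^2(W_\rho)$. Their closed span contains the gradient of every harmonic function in $H^1(W_\rho)$ which satisfies the Neumann condition on the faces.

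\begin{lemma}\label{lem:wedge}
Let $0<\mu<1$, and assume that no $h_{kl}$ has degree $2+\mu$. Let $g$ be divergence free in $W_1$ and tangent to the faces, in the weak sense. Assume that $\w=\curl g$ is continuous, $|\w(x)|\le M|x|^\mu$ and $\|g\|_1\le M$. Then there is a field
\[
G=\sum_{0<k\lambda+l<2+\mu}c_{kl}\nabla h_{kl},\qquad|c_{kl}|\le CM,
\]
such that $\|g-G\|_\rho\le CM\rho^{1+\mu}$ for $0<\rho\le1$. Here $C$ depends only on $\nu$ and $\mu$.
\end{lemma}

\begin{proof}
By \eqref{eq:Poincare} we can write $g=\Pi\w+\nabla\varphi$, with $|\Pi\w|\le M|x|^{1+\mu}$ and $\varphi\in H^1(W_1)$. Fix $\rho$, and let $V_\rho$ be the space of functions in $H^1(W_\rho)$ which vanish on $|x|=\rho$. Let $\varphi_2\in V_\rho$ solve
\[
\int_{W_\rho}(\nabla\varphi_2+\Pi\w)\cdot\nabla\zeta=0\qquad\text{for all }\zeta\in V_\rho.
\]
Then $\|\nabla\varphi_2\|_\rho\le\|\Pi\w\|_\rho$. The function $\varphi_1=\varphi-\varphi_2$ is harmonic with the Neumann condition on the faces, and $\|g-\nabla\varphi_1\|_\rho\le2M\rho^{1+\mu}$.

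Let $G_\rho$ be the orthogonal projection in $L^2(W_\rho)$ of $g$ onto the span of the fields in the statement, and put $E(\rho)=\|g-G_\rho\|_\rho$. Let $\sigma$ be the least degree which exceeds $2+\mu$. The part of $\nabla\varphi_1$ coming from degrees at least $\sigma$ has norm at most $E(\rho)+2M\rho^{1+\mu}$ on $W_\rho$. By orthogonality and homogeneity, this norm is reduced at least by the factor $2^{1-\sigma}$ on $W_{\rho/2}$. Hence
\[
E(\rho/2)\le2^{1-\sigma}E(\rho)+CM\rho^{1+\mu}.
\]
As $\sigma-1>1+\mu$, iteration gives $E(\rho)\le CM\rho^{1+\mu}$.

It follows that $\|G_\rho-G_{\rho/2}\|_{\rho/2}\le CM\rho^{1+\mu}$. Thus the coefficient of $\nabla h_{kl}$ changes by at most $CM\rho^{2+\mu-k\lambda-l}$ from $G_\rho$ to $G_{\rho/2}$. These exponents are positive. Summing over $\rho=2^{-j}$, we see that $G_{2^{-j}}$ converges to a field $G$ with the stated properties.
\end{proof}

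\end{document}
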